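\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\APAL}{\ensuremath{\mathit{APAL}}}
\newcommand{\PAPAL}{\ensuremath{\mathit{APAL}^+}}
\newcommand{\Dia}{\Diamond}
\newcommand{\mhom}{\models^{\mathrm{hom}}}
\newcommand{\mset}{\models^{\mathrm{set}}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{What Arbitrary and Positive Announcements\\ Have in Common}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em Arbitrary public announcement logic} (\APAL) and its variant \PAPAL, whose quantifier ranges over positive formulas only, are known to be incomparable: each has some formula that the other cannot express. We determine when they share nothing beyond epistemic logic. For infinitely many agents, a formula of either logic has an equivalent in the other only if it has an epistemic equivalent. This holds on all epistemic models and also on finite models. For finitely many agents, at least two, the statement is false. However, given infinitely many atoms, adding one agent makes every formula without an epistemic equivalent inexpressible in the other logic.
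\end{abstract}

\section{Introduction and overview}

In arbitrary public announcement logic \APAL{} \cite{apal}, the formula $\Box\phi$ says that $\phi$ holds after every true announcement of an epistemic formula. Van Ditmarsch, French and Hales \cite{pos} introduced the logic \PAPAL, with a quantifier $\boxplus$ that ranges only over {\em positive} formulas, in which no knowledge operator is negated. Announcements of given formulas can always be eliminated \cite{plaza}, but for two or more agents each of these quantifiers adds expressive power to epistemic logic.

The main expressivity theorem of \cite{pos} is that \APAL{} and \PAPAL{} are incomparable. Its proof gives one inexpressible formula in each direction, namely $\Box(K_bK_ap\vee K_b\neg K_ap)$ and $\boxplus(L_bp\to L_ap)$, and it uses infinite models. Separations by particular formulas are also known for Boolean announcements \cite{bapal} and for group and coalition announcements \cite{galcal}; see the survey \cite{tba}. Such results do not tell us how much two logics have in common. As far as we know, this has not been determined for \APAL{} and \PAPAL.

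Call a formula {\em reducible} if it is equivalent to an epistemic formula. A reducible formula is expressible in both logics. The strongest possible form of incomparability is therefore that {\em no other} formula is. We settle this for all sets of agents and atoms.
\begin{itemize}
\item For infinitely many agents it is true, both on all models and on finite models (Corollary~\ref{cor:inf} and Theorem~\ref{thm:fin}).
\item For finitely many agents, at least two, it is false. There is even an irreducible formula whose meaning does not change when $\Box$ is replaced by $\boxplus$ (Theorem~\ref{thm:counter}).
\item For infinitely many atoms it fails by only one agent. Any irreducible formula of either logic becomes inexpressible in the other once a single agent is added, even if the translation may mention that agent (Theorem~\ref{thm:spare}).
\end{itemize}
We also show that, for infinitely many atoms, the two logics are incomparable on finite models as soon as there are two agents (Proposition~\ref{prop:two}).

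The idea of the proofs is that a formula of \PAPAL{} can alternate only a bounded number of times between knowledge and ignorance, whereas a single quantifier of \APAL{} has no such bound. We split the states of a model into copies that differ only at a high number of alternations. A given formula of \PAPAL{} does not notice this. For \APAL{} it creates so many announcements that the quantifier no longer depends on the finer structure of the original model.

Several tools are adapted from other work. We count alternations with a variant of the nested simulations of Groote and Vaandrager \cite{gv}. On the models of Section~\ref{sec:spare} the \APAL{} quantifier behaves like the refinement quantifier, which is known to be eliminable \cite{rml,hfd}. The announcements used there follow the two passes of Yannakakis' algorithm for acyclic queries \cite{yan}. On finite models, the last step is the locality argument of Rosen and Otto \cite{rosen,otto}; see \cite{do} for such arguments on equivalence relations.

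Section~\ref{sec:prelim} recalls the logics and deals with changes of vocabulary. Section~\ref{sec:nested} introduces nested refinement. Section~\ref{sec:expr} contains the expressivity results.

\section{Public announcement logics}\label{sec:prelim}

A {\em vocabulary} $(A,P)$ consists of a set of agents and a set of atoms, both non-empty and finite or countably infinite.

\subsection{Structural notions}

\begin{definition}
A {\em model} $M=(S,\sim,V)$ over $(A,P)$ has a non-empty set of states $S$, an equivalence relation $\sim_a$ on $S$ for each $a\in A$, and a set $V(p)\subseteq S$ for each $p\in P$. We write $M_s$ for $M$ with designated state $s$, and $M|X$ for the restriction of $M$ to $X\subseteq S$.

A relation $\R$ is a {\em refinement} from $M$ to $N$ if every $(s,t)\in\R$ satisfies {\bf atoms}: $s$ and $t$ agree on all atoms, and {\bf back}: for each agent $a$ and each $t'\sim_a t$ there is an $s'\sim_a s$ with $(s',t')\in\R$. It is a {\em bisimulation} if its converse is a refinement too.
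\end{definition}

For $B\subseteq A$ and $Q\subseteq P$, the {\em $(B,Q)$-reduct} of a model forgets all other agents and atoms. A {\em $(B,Q)$-bisimulation} is a bisimulation between reducts. A {\em $(B,Q)$-homomorphism} is a map $f$ that preserves the truth values of the atoms in $Q$ and such that $s\sim_bt$ implies $f(s)\sim_bf(t)$ for $b\in B$. The {\em $n$-neighbourhood} of $s$ is the restriction to the states at most $n$ steps from $s$.

Consider a family of models with the same agents and pairwise disjoint sets of atoms. The states of their {\em product} are tuples of states. Two tuples are $a$-linked if they are $a$-linked in every coordinate, and each atom is evaluated in its own coordinate. In infinite products we only admit tuples in which all but finitely many coordinates are equal to a base state, always called $0$. The projection onto a subfamily is a bisimulation for the atoms of that subfamily, since by reflexivity a step can leave the other coordinates unchanged. So an epistemic formula can be evaluated in the product of the finitely many factors whose atoms it contains.

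\subsection{Syntax and semantics}

\begin{definition}
The formulas of \APAL{} are given by
\[ \phi ::= p\mid\neg\phi\mid(\phi\wedge\phi)\mid K_a\phi\mid[\phi]\phi\mid\Box\phi. \]
Those of \PAPAL{} have $\boxplus$ instead of $\Box$. {\em Epistemic} formulas contain no announcements and no quantifiers. {\em Positive} formulas are built from literals with $\wedge$, $\vee$ and $K_a$. Atoms and Boolean connectives have their usual meaning, and
\[\begin{array}{lll}
M_s\models K_a\phi &\text{iff}& M_t\models\phi\text{ for all }t\sim_as\\
M_s\models[\psi]\phi &\text{iff}& M_s\models\psi\text{ implies }(M|\psi)_s\models\phi\\
M_s\models\Box\phi &\text{iff}& M_s\models[\psi]\phi\text{ for all epistemic }\psi\\
M_s\models\boxplus\phi &\text{iff}& M_s\models[\psi]\phi\text{ for all positive }\psi.
\end{array}\]
Here $M|\psi$ is the restriction to the states satisfying $\psi$, and the quantifiers range over formulas in the vocabulary of $M$.
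\end{definition}

The duals of $K_a$ and $\Box$ are $L_a$ and $\Dia$. Note that $\top=p\vee\neg p$ and $\bot=p\wedge\neg p$ are positive. The {\em depth} $d(\phi)$ counts nested knowledge operators, ignores quantifiers, and satisfies $d([\psi]\phi)=d(\psi)+d(\phi)$. A set of states is {\em (positively) definable} if it is the truth set of an epistemic (a positive) formula.

Formulas are {\em equivalent over $(A,P)$} if they agree on all pointed models over $(A,P)$. A formula is {\em reducible over $(A,P)$} if it is equivalent over $(A,P)$ to an epistemic formula. We also use both notions on finite models.

We rely on the following known facts.
\begin{enumerate}
\item[(F1)] Bisimilar pointed models agree on both logics \cite[Section 2.2 and Lemma 3.12]{pos}. In a finite model, each bisimilarity class is definable \cite[Section 2.2]{pos}.
\item[(F2)] If a refinement from $M$ to $N$ contains $(s,t)$, then positive formulas true in $M_s$ are true in $N_t$ \cite{rml}, \cite[Lemma 2.23]{pos}.
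\item[(F3)] Quantifier-free formulas are reducible \cite{plaza}. If $|A|=1$, all formulas of both logics are reducible \cite{apal}, \cite[Proposition 5.1]{pos}.
\item[(F4)] Over a finite vocabulary there are, up to equivalence, finitely many epistemic formulas of depth at most $n$. Two pointed models agree on them iff they are $n$-bisimilar, that is, bisimilar up to $n$ steps \cite[Section 2.3]{brv}.
\end{enumerate}

\subsection{Changing the vocabulary}

The truth of a quantified formula can depend on symbols that do not occur in it. We need two changes to such symbols that are harmless.

\begin{definition}
A model $N$ is a {\em silent extension} of $M=(S,\sim,V)$ if $M$ is a reduct of $N|S$, the set $S$ is closed in $N$ under the relations of the agents of $M$, each new atom is constant on $S$, and for each new agent $e$, either $S$ lies within one $e$-class or all states of $S$ have singleton $e$-classes.
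\end{definition}

\begin{lemma}\label{lem:silent}
If $N$ is a silent extension of $M$ and $s\in S$, then $M_s$ and $N_s$ agree on all formulas of either logic in the vocabulary of $M$.
\end{lemma}
\begin{proof}
Let $X$ be a set of states of $N$. On $X\cap S$, an epistemic formula in the old vocabulary has the same values in $N|X$ as in $M|(X\cap S)$. Any epistemic formula, evaluated in $N|X$, agrees on $X\cap S$ with one in the old vocabulary. To obtain it, replace each new atom by $\top$ or $\bot$. For a new agent $e$, replace $K_e\chi$ by $\top$ or $\bot$ if $S$ lies within one $e$-class, and by $\chi$ otherwise. Positive formulas remain positive.

Hence the (positively) definable sets of $M|(X\cap S)$ are exactly the intersections with $S$ of the (positively) definable sets of $N|X$. An induction on $\phi$, for all $X$ at once, now gives $(M|(X\cap S))_s\models\phi$ iff $(N|X)_s\models\phi$.
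\end{proof}

\begin{lemma}\label{lem:atoms}
Let $M$ be a model over $(A,P)$ and let $\emptyset\neq Q\subseteq P$. There is a model $M^\circ$ over some $(A',Q)$, with $A\subseteq A'$, that has the same $(A,Q)$-reduct as $M$ and agrees with $M$ on all formulas of either logic over $(A,Q)$.
\end{lemma}
\begin{proof}
For each literal $l$ of $P\setminus Q$ and each literal $k$ of $Q$, add an agent $e(l,k)$. The states of $M$ falsifying $l\wedge k$ form one class for this agent, and all other classes are singletons. Then forget the atoms outside $Q$.

We compare $M|X$ and $M^\circ|X$. If all atoms of $Q$ are constant on $X$, then in both models a formula over $(A,Q)$ can be evaluated by deleting its knowledge operators and quantifiers and reading $[\psi]\chi$ as $\psi\to\chi$. Otherwise, let $p\in Q$ take both values on $X$. The $l$-states are then defined in $M^\circ|X$ by the positive formula $K_{e(l,p)}p\vee K_{e(l,\neg p)}\neg p$. Conversely, $K_{e(l,k)}\chi$ defines the same set as either $l\wedge k\wedge\chi$ or $\neg l\vee\neg k\vee\chi$. So the two models have the same definable sets and the same positively definable sets. The lemma follows by induction on formulas, for all $X$ at once.
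\end{proof}

\begin{corollary}\label{cor:voc}
Let $\phi$ and $\phi'$ be equivalent on all models, or on all finite models, over $(A,P)$.
\begin{enumerate}
\item If $P$ is infinite, they remain so when countably many atoms are added.
\item If $A$ is infinite, they remain so over every vocabulary containing their symbols.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $B$ and $Q$ be the agents and atoms occurring in $\phi$ or $\phi'$. A bijective renaming of the other symbols does not affect these formulas. This proves the first item. For the second, take any model and remove the atoms outside $Q$ by Lemma~\ref{lem:atoms}. By Lemma~\ref{lem:silent} we can add infinitely many agents with the identity relation, and add the atoms of $P\setminus Q$ as false everywhere. Finally, rename the agents outside $B$ to $A\setminus B$. None of these steps changes the set of states.
\end{proof}

\section{Nested refinement}\label{sec:nested}

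In this section we show that each formula of \PAPAL{} is invariant under an approximation of bisimilarity. We then construct states that are distinguishable but equivalent under that approximation. The definition is a symmetric form of nested simulation \cite{gv}.

\begin{definition}
For models over the same vocabulary, $M_s\approx_0N_t$ means that $s$ and $t$ agree on all atoms. We write $M_s\approx_{n+1}N_t$ if there are a refinement from $M$ to $N$ containing $(s,t)$ and a refinement from $N$ to $M$ containing $(t,s)$, both consisting of pairs related by $\approx_n$.
\end{definition}

These relations are reflexive and symmetric, and $\approx_{n+1}$ is contained in $\approx_n$. A formula is {\em $n$-invariant} if, over any vocabulary containing its symbols, $\approx_n$-related pointed models agree on it.

\begin{lemma}\label{lem:inv}
Every formula of \PAPAL{} is $n$-invariant for some $n$.
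\end{lemma}
\begin{proof}
Let $\psi$ be $k$-invariant. We first show, for states satisfying $\psi$, that
\[ M_s\approx_{n+k}N_t\quad\text{implies}\quad(M|\psi)_s\approx_n(N|\psi)_t.\tag{$*$} \]
This is clear for $n=0$. For $n+1$, take either of the two refinements witnessing $\approx_{n+1+k}$. Its pairs are in $\approx_{n+k}$ and so agree on $\psi$. Its restriction to the $\psi$-states is therefore a refinement between the restricted models. By the induction hypothesis that restriction is contained in $\approx_n$.

We now use induction on formulas. Atoms are $0$-invariant, and the Boolean cases are clear. Let $\chi$ be $n$-invariant. Then $K_a\chi$ is $(n+1)$-invariant by {\bf back}, and $[\psi]\chi$ is $(n+k)$-invariant by $(*)$. All positive formulas are $1$-invariant by (F2). Hence $\boxplus\chi$ is $(n+1)$-invariant.
\end{proof}

\begin{lemma}\label{lem:prod}
States of two products that are $\approx_n$-related in every coordinate are $\approx_n$-related.
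\end{lemma}
\begin{proof}
The case $n=0$ is clear. For $n+1$, choose a witnessing refinement in each coordinate, and relate the tuples that are related in every coordinate. These pairs are in $\approx_n$ by the induction hypothesis. A step changes only finitely many coordinates. To satisfy {\bf back}, answer it in those coordinates and leave the others unchanged. The other direction is the same.
\end{proof}

\begin{definition}\label{def:word}
Let $h\geq2$, and let a set of agents with distinct members $c,c'$ be given. Put $e_l=c$ for odd $l$ and $e_l=c'$ for even $l$. The states of the {\em word model} $W$ are the words over $\{0,1\}$ of length $1,\dots,h$ without two consecutive $1$s. The words $0$ and $1$ are its {\em roots}. The {\em children} of $w$ are those of $w0,w1$ that are states.

A word of length $l<h$ forms an $e_l$-class together with its children. All other classes, for all agents, are singletons. The atom $r_l$ is true at the words of length $l$, and the atom $r$ is true at the words of length $h$ that end in $1$.
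\end{definition}

A word of length less than $h$ ends in $1$ iff none of its children does. Therefore the formula $\delta_l$, given by
\[ \delta_h=r,\qquad \delta_l=r_l\wedge K_{e_l}\neg\delta_{l+1}\quad(l<h), \]
defines the words of length $l$ that end in $1$. In particular $\delta_1$ distinguishes the two roots. Nevertheless, links between the roots are invisible to $\approx_{h-2}$, as we now show.

A {\em cover} of $W$ is a model $H$ over the same vocabulary, with a map $\rho:H\to W$ that preserves the values of atoms and such that for every agent $e$:
\begin{enumerate}
\item[(C1)] if $\rho(x)\sim_ew$, then $\rho(y)=w$ for some $y\sim_ex$;
\item[(C2)] if $x\sim_ey$, then $\rho(x)\sim_e\rho(y)$, or $\rho(x)$ and $\rho(y)$ are both roots.
\end{enumerate}

\begin{lemma}\label{lem:cover}
If $(H,\rho)$ is a cover of $W$, then $H_x\approx_{h-2}W_{\rho(x)}$ for all $x$.
\end{lemma}
\begin{proof}
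Let $\bar\alpha$ be the word $\alpha$ with $0$ and $1$ exchanged. Let $\Delta_j$ consist of the pairs of states $(\alpha w,\bar\alpha w)$ with $|\alpha|\leq j$, where $\alpha$ or $w$ may be empty. Let $\R_j$ consist of $\Delta_j$ and the pairs of this form for which $|\alpha|=j+1$ and $\alpha$ ends in $0$. Then $\Delta_j$ is symmetric, and $\Delta_j\subseteq\R_j\subseteq\Delta_{j+1}$.

The relation $\R_j$ satisfies {\bf back} in $W$. Indeed, let $(u,v)=(\alpha w,\bar\alpha w)\in\R_j$. The parents of $u$ and $v$, if any, are related by $\R_j$. A child $vi$ of $v$ is matched by $ui$ if that is a state. If it is not, then $i=1$, $u$ ends in $1$, and $v$ ends in $0$. So $w$ is empty and $\alpha$ ends in $1$, whence $|\alpha|\leq j$ and $(u0,v1)\in\R_j$. A sibling of $v$ is matched by applying this argument to the parents. As $u$ and $v$ have equal length, the matching steps belong to the same agent.

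We prove by induction on $n\leq h-2$ that, for any covers $(H,\rho)$ and $(H',\rho')$,
\[ (\rho(x),\rho'(x'))\in\Delta_{h-1-n}\quad\text{implies}\quad H_x\approx_nH'_{x'}. \]
For $n=0$, the two words have the same length, and the same last letter if that length is $h$. For $n+1$, put $j=h-2-n\geq1$, and relate $y$ to $y'$ whenever $(\rho(y),\rho'(y'))\in\R_j$. This relation contains $(x,x')$, and it is contained in $\approx_n$ by the induction hypothesis. To check {\bf back}, let $y'\sim_ez'$. If $\rho'(y')\sim_e\rho'(z')$, use the previous paragraph and (C1). Otherwise both words are roots by (C2), and so is $\rho(y)$. Then $(\rho(y),\rho'(z'))\in\Delta_1\subseteq\R_j$, so $y$ itself matches $z'$. The refinement in the other direction is obtained by symmetry.

The lemma follows because $W$ is a cover of itself.
\end{proof}

\section{Expressivity}\label{sec:expr}

\subsection{One more agent separates every irreducible formula}\label{sec:spare}

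Fix $(A,P)$, distinct agents $c,c'\in A$, and $h\geq2$. We associate with every model over $(A\setminus\{c\},P)$ two models that are related by $\approx_{h-2}$. One is a silent extension of the given model. On the other, all formulas of \APAL{} reduce to epistemic formulas.

For $b\neq c$, let $F^b=W$, and let $G^b$ be $W$ with its two roots joined in one $b$-class. Then $G^b$ is a cover of $W$. The formulas $\delta_l$ keep their meaning in $G^b$, as the $e_l$-class of a word of length $l$ is unchanged. Let $F^c=G^c$ have two states $0$ and $1$, linked only by $c$, and one atom, true only at $1$. Thus, for every $b\in A$:
\begin{quote}
in $G^b$ the states $0$ and $1$ are definable, and $0\sim_e1$ iff $e=b$.
\end{quote}
For each $j=(b,i)\in A\times\mathbb N$, let $F_j$ and $G_j$ be copies of $F^b$ and $G^b$ over the same fresh atoms, which are not used for any other index. We say that coordinate $j$ has {\em type} $b$.

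Given $M$ over $(A\setminus\{c\},P)$, let $M^c$ be its expansion by the universal relation for $c$. Put
\[ M^F=M^c\times\prod_jF_j,\qquad M^G=M^c\times\prod_jG_j,\qquad \hat s=(s,0,0,\dots). \]

\begin{lemma}\label{lem:FG}
We have $M^F_{\hat s}\approx_{h-2}M^G_{\hat s}$. If each $s$ is identified with $\hat s$, then $M^F$ is a silent extension of $M$.
\end{lemma}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:prod} and~\ref{lem:cover}. For the second, no agent other than $c$ links $0$ to another state of $F_j$. Moreover, all states $\hat s$ are $c$-linked and agree on the new atoms.
\end{proof}

A {\em cylinder} is a set $X$ of states of $M^G$ such that membership of $X$ depends only on the first coordinate and finitely many others. Having chosen these, we call the remaining coordinates {\em free}. The model $M^G|X$ is the product of some model with the factors $G_j$ for free $j$. It follows that its definable subsets are again cylinders. It also follows that, for free $j$, there are epistemic formulas saying in $M^G|X$ that coordinate $j$ is $0$, and that it is $1$.

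Let $B\subseteq A$ and $Q\subseteq P$ be finite. A {\em tree} over $(B,Q)$ is a finite rooted tree with a valuation of $Q$, in which each non-root node $u$ has a label $b(u)\in B$. A node and its parent never have the same label. We regard a tree as a model: a $b$-class consists of a node not labelled $b$, its {\em top}, and the children of that node that are labelled $b$. We write $\mathit{val}_t$ for the conjunction of the literals of $Q$ true at $t$. The next lemma is the usual selective unravelling.

\begin{lemma}\label{lem:tree}
Let $\chi$ be an epistemic formula over $(B,Q)$ with $N_x\models\chi$. There are a tree $T$ of height at most $d(\chi)$ whose root satisfies $\chi$, and a $(B,Q)$-homomorphism $f:T\to N$ that sends the root to $x$.
\end{lemma}
\begin{proof}
Build $T$ and $f$ from the root down. Let $v$ be a node at level less than $d(\chi)$, and let $b\in B$ differ from its label, if it has one. For every pattern of truth values of the subformulas of $\chi$ that occurs in the $b$-class of $f(v)$, give $v$ a child labelled $b$, mapped to a state of that class with that pattern. An induction on subformulas $\zeta$ shows that $t$ and $f(t)$ agree on $\zeta$ whenever the level of $t$ is at most $d(\chi)-d(\zeta)$.
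\end{proof}

\begin{lemma}\label{lem:carve}
Let $N=M^G|X$ for a cylinder $X$. Let $f$ be a $(B,Q)$-homomorphism from a tree $T$ to $N$ that sends the root $o$ to $x$. There is an epistemic formula $\psi$, true in $N_x$, such that $(N|\psi)_x$ is $(B,Q)$-bisimilar to $T_o$.
\end{lemma}
\begin{proof}
For the non-root nodes $u$, choose distinct free coordinates $j(u)$ such that $j(u)$ has type $b(u)$ and $x$ is $0$ at $j(u)$. Let the formula $\mathit{code}_t$ say, for every such $u$, that coordinate $j(u)$ is $1$ if $u$ is $t$ or an ancestor of $t$, and $0$ otherwise. Writing $u^-$ for the parent of $u$, define
\begin{gather*}
\sigma_t=\mathit{val}_t\wedge\mathit{code}_t\wedge\bigwedge_{u^-=t}L_{b(u)}\sigma_u,\\
\gamma_o=\sigma_o,\qquad\gamma_u=\sigma_u\wedge L_{b(u)}\gamma_{u^-},\qquad\psi=\bigvee_{t\in T}\gamma_t.
\end{gather*}

Let $g(t)$ be $f(t)$ with the chosen coordinates overwritten as prescribed by $\mathit{code}_t$. Then $g(t)\in X$ and $g(o)=x$. Among the chosen coordinates, $g(u)$ and $g(u^-)$ differ only at $j(u)$, so $g(u)\sim_{b(u)}g(u^-)$. By induction from the leaves, $g(t)$ satisfies $\sigma_t$. Hence $x$ satisfies $\gamma_o$.

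Relate $t$ to $y$ iff $N_y\models\gamma_t$. We show that this is a $(B,Q)$-bisimulation between $T$ and $N|\psi$. Let $N_y\models\gamma_t$. Clearly $t$ and $y$ agree on $Q$.

Suppose $t\sim_bt'$, and let $v$ be the top of their class. Some $z\sim_by$ satisfies $\gamma_v$: take $z=y$ if $t=v$, and otherwise use the last conjunct of $\gamma_t$. If $t'=v$, we are done. If not, $\sigma_v$ provides a $y'\sim_bz$ satisfying $\sigma_{t'}$. As $z$ satisfies $\gamma_v$, this $y'$ satisfies $\gamma_{t'}$.

Suppose $y\sim_by'$ in $N|\psi$, and take $t'$ with $N_{y'}\models\gamma_{t'}$. The codes of $t$ and $t'$ can differ only at coordinates of type $b$. So all nodes on the path between $t$ and $t'$, except possibly their last common ancestor $v$, are labelled $b$. A node and its parent have different labels, so each of $t,t'$ is $v$ or a child of $v$ labelled $b$. Thus $t\sim_bt'$.
\end{proof}

\begin{lemma}\label{lem:flat}
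For every formula $\phi$ of \APAL{} over $(A,P)$ there is an epistemic formula $\phi^\flat$ over $(A,P)$, independent of $M$ and $h$, that agrees with $\phi$ on $M^G|X$ for every cylinder $X$.
\end{lemma}
\begin{proof}
We use induction on $\phi$. Atoms, Boolean connectives and knowledge are immediate. As $\psi^\flat$ defines a cylinder, $[\psi]\chi$ agrees with $[\psi^\flat]\chi^\flat$, and (F3) applies.

For the same reason $\Dia\chi$ agrees with $\Dia\chi^\flat$. Let $B$ and $Q$ be the agents and atoms of $\chi^\flat$. By Lemmas~\ref{lem:tree} and~\ref{lem:carve}, $\Dia\chi^\flat$ holds at $x$ iff some tree of height at most $d(\chi^\flat)$, whose root satisfies $\chi^\flat$, has a $(B,Q)$-homomorphism to $M^G|X$ sending its root to $x$. For a given tree, the existence of such a homomorphism is expressed by the formula $\sigma_o$ with all codes omitted. That formula is over $(B,Q)$ and has depth at most $d(\chi^\flat)$. By (F4) there are only finitely many such formulas up to equivalence. Let $(\Dia\chi)^\flat$ be their disjunction.
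\end{proof}

\begin{theorem}\label{thm:spare}
Let $P$ be infinite, $|A|\geq2$ and $c\in A$. Let $\xi$ be a formula of \APAL{} or of \PAPAL{} that does not contain $c$ and is irreducible over $(A\setminus\{c\},P)$. Then no formula of the other logic, with or without $c$, is equivalent to $\xi$ over $(A,P)$.
\end{theorem}
\begin{proof}
Suppose that $\phi$ in \APAL{} and $\phi'$ in \PAPAL{} are equivalent over $(A,P)$, and that $\xi$ is one of them. By Corollary~\ref{cor:voc} they agree on $M^F$ and on $M^G$. By Lemma~\ref{lem:inv} we can choose $h$ such that $\phi'$ is $(h-2)$-invariant. For every $M_s$ over $(A\setminus\{c\},P)$ we then have
\[\begin{array}{llll}
M_s\models\xi&\text{iff}&M^F_{\hat s}\models\xi&\text{(Lemmas~\ref{lem:silent} and~\ref{lem:FG})}\\
&\text{iff}&M^F_{\hat s}\models\phi'&\text{(equivalence)}\\
&\text{iff}&M^G_{\hat s}\models\phi'&\text{(Lemma~\ref{lem:FG})}\\
&\text{iff}&M^G_{\hat s}\models\phi^\flat&\text{(equivalence and Lemma~\ref{lem:flat})}\\
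&\text{iff}&M^c_s\models\phi^\flat&\text{(projection).}
\end{array}\]

It remains to remove $c$ from $\phi^\flat$. Working from the inside out, replace each $K_c\chi$ by $\top$ if $\chi$ is valid and by $\bot$ otherwise. Call the result $\phi^\natural$. Given $M$, let $N$ be the disjoint union of $M$ with a model of each satisfiable epistemic formula over $(A\setminus\{c\},P)$. Then $\phi^\flat$ and $\phi^\natural$ agree on $N^c$. By the equivalences above, $\xi$ and $\phi^\natural$ agree on $N$. As $N$ is a silent extension of $M$, they agree on $M$. So $\xi$ is reducible over $(A\setminus\{c\},P)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:inf}
Let $A$ be infinite and $P$ arbitrary. A formula of \APAL{} and a formula of \PAPAL{} that are equivalent over $(A,P)$ are reducible over $(A,P)$.
\end{corollary}
\begin{proof}
Take a new agent $c$ and an infinite $P'\supseteq P$. By Corollary~\ref{cor:voc} the formulas are equivalent over $(A\cup\{c\},P')$. By Theorem~\ref{thm:spare} they have an epistemic equivalent over $(A,P')$. Replace its atoms outside $P$ by $\bot$ and apply Lemma~\ref{lem:silent}.
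\end{proof}

\subsection{The common part on finite models}

The preceding proof needs infinitely many coordinates, so that no announcement can use them all. Finite models require another argument.

In this subsection $A$ is infinite, and $\phi$ in \APAL{} and $\phi'$ in \PAPAL{} are equivalent on finite models. Let $(B,Q)$, with $B\subseteq A$ and $Q\subseteq P$, be a finite vocabulary containing their symbols. By a finite model we now mean one over any vocabulary that includes $(B,Q)$. By Corollary~\ref{cor:voc}, $\phi$ and $\phi'$ agree on all of these.

We take $\Dia$ as primitive and introduce two auxiliary semantics. Their clauses are the usual ones, except that
\begin{itemize}
\item $M_s\mset\Dia\chi$ iff $(M|Y)_s\mset\chi$ for some set $Y$ containing $s$;
\item $M_s\mhom\Dia\chi$ iff there is a {\em witness} $(U,u,f)$, consisting of a finite model $U$, a state $u$ with $U_u\models\chi$, and a $(B,Q)$-homomorphism $f:U\to M$ with $f(u)=s$.
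\end{itemize}
Note that $\chi$ is evaluated in $U$ with the ordinary semantics. For formulas over $(B,Q)$, both $\mset$ and $\mhom$ depend only on the $(B,Q)$-reduct of $M$.

\begin{lemma}\label{lem:local}
For any formula $\theta$ of \APAL{} and any model $M$, whether $M_s\mset\theta$ depends only on the $d(\theta)$-neighbourhood of $s$.
\end{lemma}
\begin{proof}
We show by induction that $M_s$ and $(M|X)_s$ agree on $\theta$ whenever $X$ includes that neighbourhood. Atoms, Boolean connectives and knowledge are immediate. For $\Dia\chi$, a set $Y$ that works in $M$ can be replaced by $Y\cap X$, and a set that works in $M|X$ also works in $M$. For $[\psi]\chi$, the models $M$ and $M|X$ agree on $\psi$ throughout the $d(\chi)$-neighbourhood of $s$. Let $Y$ be the set of states in that neighbourhood where $\psi$ holds. If $s\in Y$, both updated models agree with $(M|Y)_s$ on $\chi$.
\end{proof}

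\begin{lemma}\label{lem:hom}
For every finite model $M=(S,\sim,V)$ and $s\in S$: $M_s\models\phi$ iff $M_s\mhom\phi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:atoms} we may assume that $M$ is over $(B\cup C,Q)$, with $C$ disjoint from $B$. Choose a witness for each $X\subseteq S$, $t\in X$ and subformula $\Dia\chi$ of $\phi$ with $(M|X)_t\mhom\Dia\chi$. There are finitely many. By Lemmas~\ref{lem:silent} and~\ref{lem:atoms} and renaming, we may assume that they are all over one vocabulary $(B\cup D,Q)$, with $D$ disjoint from $B\cup C$. Let $\Omega$ be their disjoint union.

\medskip\noindent{\bf Embedding the witnesses.}
We use a standard embedding into a Cayley graph. Let $I$ be the set of subsets of $\Omega$. For $b\in B\cup D$, put $i\sim_bi'$ iff every $b$-class of $\Omega$ contains an even number of elements of the symmetric difference $i\sd i'$. For any $u\in\Omega$ and $i\in I$, the map $v\mapsto i\sd\{u\}\sd\{v\}$ is injective and sends $u$ to $i$. Two states of $\Omega$ are $b$-linked iff their images are.

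\medskip\noindent{\bf Naming the elements of $I$.}
Choose $h$ such that $\phi'$ is $(h-2)$-invariant. Take new agents $c$, $c'$, and $c_i$ for $i\in I$. Let $W$ be the word model for $c,c'$ and $h$, with fresh atoms and with all the agents introduced so far. Define a model $H$ on $I\times W$, with the valuation of the second coordinate, as follows.
\begin{itemize}
\item For $b\in B\cup D$: $(i,w)\sim_b(i',w')$ iff $i\sim_bi'$ and $w=w'$.
\item For $e\in\{c,c'\}$: $(i,w)\sim_e(i',w')$ iff $i=i'$ and $w\sim_ew'$.
\item The only non-singleton class of $c_i$ is $\{(i,0),(i,1)\}$.
\item The agents in $C$ have the identity relation.
\end{itemize}
The second projection makes $H$ a cover of $W$, and the $\delta_l$ keep their meaning. Every state of $H$ is definable. Indeed, $L_{c_i}\delta_1\wedge L_{c_i}\neg\delta_1$ defines $\{(i,0),(i,1)\}$, and $\delta_1$ separates these two states. If $\eta$ defines $(i,w)$ and $|w|=l<h$, then $r_{l+1}\wedge L_{e_l}\eta$ defines the states $(i,w')$ with $w'$ a child of $w$, and $\delta_{l+1}$ separates those.

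Expand $M$ to $M'$ by giving all agents outside $B\cup C$ the universal relation. Let $N=M'\times H$, which is finite. Identifying $t$ with $(t,0)$, the model $M'\times W$ is a silent extension of $M$. By Lemmas~\ref{lem:prod} and~\ref{lem:cover}, $(M'\times W)_{(s,0)}\approx_{h-2}N_{(s,(\emptyset,0))}$. So $M_s$ and $N_{(s,(\emptyset,0))}$ agree on $\phi'$, and hence on $\phi$.

\medskip\noindent{\bf Evaluating $\phi$ in $N$.}
It now suffices to show, for all subformulas $\theta$ of $\phi$, all $t\in X\subseteq S$ and all $y\in H$, that
\[ ((M'|X)\times H)_{(t,y)}\models\theta\quad\text{iff}\quad(M|X)_t\mhom\theta. \]
We use induction on $\theta$. Atoms, Boolean connectives and knowledge are immediate. By the induction hypothesis, an announced subformula has a truth set of the form $X'\times H$, which settles the announcement case. Let $\theta=\Dia\chi$. From left to right, the updated model with its first projection is a witness.

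From right to left, let $(U,u,f)$ be the chosen witness, and let $y=(i,w)$. For $v\in U$ put $g(v)=(i\sd\{u\}\sd\{v\},w)$, and let
\[ Y=\{(x,g(v))\mid v\in U,\text{ and $x$ is bisimilar to $f(v)$ in }M'|X\}. \]
This set contains $(t,y)$. It is definable in $(M'|X)\times H$, by (F1) and because the states of $H$ are definable. Let $U'$ be the silent extension of $U$, on the same states, in which the agents outside $B\cup D$ have the identity relation and the atoms of $W$ have their values at $w$.

The map $(x,g(v))\mapsto v$ is a bisimulation between $N|Y$ and $U'$. It preserves atoms. It preserves links, because $g(v)\sim_bg(v')$ implies $v\sim_bv'$ for $b\in B\cup D$, and no other agent links distinct states of $H$ with the same word. Conversely, let $v\sim_bv'$ with $b\in B\cup D$, so that $g(v)\sim_bg(v')$. Then $f(v)\sim_bf(v')$ in $M'|X$: for $b\in B$ because $f$ is a homomorphism, and for $b\in D$ because the relation is universal. Hence some $x'\sim_bx$ is bisimilar to $f(v')$, and $(x',g(v'))$ is the required state.

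By (F1) and Lemma~\ref{lem:silent}, $(N|Y)_{(t,y)}\models\chi$. So $\Dia\chi$ holds at $(t,y)$.
\end{proof}

\begin{theorem}\label{thm:fin}
Let $A$ be infinite and $P$ arbitrary. A formula of \APAL{} and a formula of \PAPAL{} that are equivalent on finite models are reducible on finite models.
\end{theorem}
\begin{proof}
Let $\phi,\phi',B,Q$ be as above, and let $n=d(\phi)$. By Lemma~\ref{lem:hom}, the value of $\phi$ in a finite model depends only on the $(B,Q)$-reduct, so it suffices to consider models over $(B,Q)$. For the same reason the value is unchanged if we add, for each state, an atom true only there. After that addition, $\models$ and $\mset$ coincide. By Lemma~\ref{lem:local}, the value of $\phi$ in a finite model over $(B,Q)$ therefore depends only on the $n$-neighbourhood.

Let $T^k(M_s)$ be the tree of paths $s=s_0\sim_{b_1}s_1\cdots\sim_{b_j}s_j$ with $j\leq k$ and $b_i\neq b_{i+1}$. Such a path has label $b_j$ and the valuation of $s_j$. Extend $T^{n+1}(M_s)$ as follows. For each path of length $n+1$ and each $b\in B$ other than its label, add a fresh copy of $M$, and put the path into the $b$-class of the copy of its last state. The result is finite. It is bisimilar to $M_s$, by mapping paths to their last states and copies to their originals. The $n$-neighbourhood of its root is $T^n(M_s)$. So $M_s$ and the root of $T^n(M_s)$ agree on $\phi$.

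If $M_s$ and $N_t$ are $n$-bisimilar, then $T^n(M_s)$ and $T^n(N_t)$ are bisimilar: relate two paths if they have the same sequence of agents and their $i$-th states are $(n-i)$-bisimilar for all $i$. Thus $\phi$ is invariant under $n$-bisimilarity on finite models over $(B,Q)$. By (F4) it has an epistemic equivalent on finite models.
\end{proof}

\subsection{For finitely many agents the common part is larger}

Let $A$ be finite, with distinct $a,b\in A$, and let $p\in P$. If $|P|\geq2$, let $q$ be another atom. If $P=\{p\}$, read $q$ as $\bot$. Write $E\chi$ for $\bigwedge_{e\in A}K_e\chi$, and put
\begin{align*}
\upsilon&=L_ap\wedge L_a\neg p,&
\psi&=\neg q\wedge L_a(p\wedge\neg q)\wedge L_a(\neg p\wedge\neg q),\\
\kappa&=\textstyle\bigwedge_{e\neq a}(K_ep\vee K_e\neg p),&
\beta&=\kappa\wedge(E\upsilon\vee E\neg\upsilon).
\end{align*}
Let $\alpha=\psi\wedge L_aq\wedge L_b(\psi\wedge K_a\neg q)$ if $|P|\geq2$, and let $\alpha=\psi$ otherwise. We compare
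\[ \theta=\alpha\wedge\Box[\psi]K_a\Box\beta\qquad\text{and}\qquad\theta^+=\alpha\wedge{\boxplus}[\psi]K_a{\boxplus}\beta. \]
Announcing $\psi$ retains from each $a$-class either exactly its $\neg q$-states or nothing, and it makes $\upsilon$ true everywhere. Also, a state that satisfies $\psi$ in a restriction of $M$ satisfies $\psi$ in $M$.

Call $N_s$ {\em uniform} if, in the connected component of $s$, the formulas $\upsilon$ and $\kappa$ hold everywhere and states that agree on $p$ agree on all atoms. Agreement on $p$ is then a bisimulation on that component.

\begin{lemma}\label{lem:step}
Let $\upsilon$ hold everywhere in $N$, let $N_t\models\boxplus\beta$, and let $t\sim_et'$ for some $e\in A$. Then $t$ and $t'$ agree on $K_a\lambda$ for every positive $\lambda$.
\end{lemma}
\begin{proof}
Suppose that $K_a\lambda$ fails at exactly one of them, and let $l\in\{p,\neg p\}$ be true at that state. Announce the positive formula $K_a\lambda\vee l$. Both states survive. One retains its whole $a$-class, and the other only the $l$-states of its $a$-class. They now disagree on $\upsilon$, so $\beta$ is false at $t$, a contradiction.
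\end{proof}

\begin{lemma}\label{lem:uniform}
The following are equivalent: (1) $M_s\models\alpha$ and $(M|\psi)_s$ is uniform; (2) $M_s\models\theta$; (3) $M_s\models\theta^+$.
\end{lemma}
\begin{proof}
Assume (1), and let $M'$ be a restriction of $M$ in which $s$ satisfies $\psi$. Then $M'|\psi$ is a restriction of $M|\psi$. As it satisfies $\upsilon$ everywhere and $\kappa$ is positive, $(M'|\psi)_s$ is uniform. An announcement true somewhere in the component of $s$ therefore retains either that whole component or exactly its states with one value of $p$. In both cases $\beta$ holds at the retained states. This proves (2). As positive formulas are epistemic, (2) implies (3).

Assume (3). Let $N=M|\psi$, and let $Z$ be the $a$-class of $s$ in $N$. Taking $\top$ for the first announcement shows that $\boxplus\beta$, and hence $\kappa$, holds in $N$ throughout $Z$.

We first show that states of $Z$ that agree on $p$ agree on every atom $r$. Suppose not, so that $|P|\geq2$. Choose $x,x'\in Z$ that agree on $p$ but not on $r$, and such that $x$ differs from $s$ on $p$ or on $r$. Let $\nu$ be the disjunction of two literals that is false exactly at the states agreeing with $x$ on both $p$ and $r$. Then $s$ satisfies $\nu$, and $Z$ contains $\nu$-states with either value of $p$. By $\alpha$, some $s'\sim_bs$ satisfies $\psi\wedge K_a\neg q$ in $M$. In $N$ the formula $K_a\nu$ is false at $s$, and so by Lemma~\ref{lem:step} it is false at $s'$.

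Now announce the positive formula $K_a\neg q\vee\nu$ in $M$, and call the result $M'$. It retains the whole $a$-class of $s'$. As $M_s\models L_aq$, it retains exactly the $\nu$-states of the $a$-class of $s$. Both $s$ and $s'$ satisfy $\psi$ in $M'$, and in $M'|\psi$ the formula $K_a\nu$ is true at $s$ and false at $s'$. But (3) gives $(M'|\psi)_s\models\boxplus\beta$. This contradicts Lemma~\ref{lem:step}.

Thus for each atom $r$ there are literals $l_0,l_1$ of $r$ such that the positive formula
\[ \lambda=\kappa\wedge((p\wedge l_1)\vee(\neg p\wedge l_0)) \]
holds in $N$ throughout $Z$. Put $\lambda_0=K_a\lambda$ and $\lambda_{i+1}=K_aE\lambda_i$. If $\lambda_i$ holds at $s$, then it holds throughout $Z$, and by Lemma~\ref{lem:step} at every state linked to a state of $Z$. So $\lambda_{i+1}$ holds at $s$. All $\lambda_i$ are therefore true at $s$, and $\lambda$ holds in the entire component of $s$. As $r$ was arbitrary, $N_s$ is uniform.
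\end{proof}

By the {\em chain} on $0,\dots,2k+1$ we mean the frame in which $i\sim_ai+1$ for even $i$ and $i\sim_bi+1$ for odd $i$, all other classes being singletons.

\begin{theorem}\label{thm:counter}
Let $A$ be finite with $|A|\geq2$, and let $P$ be arbitrary. The formulas $\theta$ and $\theta^+$ are equivalent over $(A,P)$, but they are irreducible, even on finite models.
\end{theorem}
\begin{proof}
They are equivalent by Lemma~\ref{lem:uniform}. Take the chain with $k\geq2$, make $p$ true at the states congruent to $1$ or $2$ modulo $4$, and make all other atoms false. Then $a$-links change the value of $p$ and $b$-links preserve it. If $|P|\geq2$, add a $q$-state to the $a$-class of $2$. Obtain a second model by exchanging the values of $p$ at $2k$ and $2k+1$.

In both models state $2$ satisfies $\alpha$, and announcing $\psi$ retains exactly the chain. The first result is uniform. The second is not, as $\kappa$ fails at $2k$. So $\theta$ distinguishes the two models at state $2$. A given epistemic formula does not, if $k$ is large enough.
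\end{proof}

\begin{corollary}\label{cor:main}
Let $(A,P)$ be any vocabulary. The properties expressible in both \APAL{} and \PAPAL{} are exactly those expressible in epistemic logic if and only if $A$ is a singleton or infinite. The same holds on finite models.
\end{corollary}
\begin{proof}
Combine (F3), Corollary~\ref{cor:inf}, and Theorems~\ref{thm:fin} and~\ref{thm:counter}.
\end{proof}

For $|A|=2$, Theorem~\ref{thm:spare} is vacuous by (F3). In that case our lemmas still strengthen the incomparability of \cite{pos}, by removing the need for infinite models. The second half of the following proof is a finite variation on the chain argument of \cite{pos}, and uses the same formula.

\begin{proposition}\label{prop:two}
If $|A|\geq2$ and $P$ is infinite, then \APAL{} and \PAPAL{} are incomparable on finite models.
\end{proposition}
\begin{proof}
In the constructions of Section~\ref{sec:spare} take $c=b$ and $c'=a$, and call the atom of the two-state model $G^b$ by the name $p$. All unused atoms are false. The finite models $G^a\times G^b$ and $W\times G^b$ are $\approx_{h-2}$-related at $(0,1)$. At that state, $\Dia(K_bp\wedge\neg K_aK_bp)$ is true in the first model: announce $p\vee\delta_1$. It is false in the second, where the $a$-class is a singleton. As $h$ is arbitrary, Lemma~\ref{lem:inv} excludes an equivalent in \PAPAL.

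For the other direction, let $O$ be the chain on $0,\dots,2k+1$, with $k\geq2$, where $p$ is true at the even states and all other atoms are false. Let $O'$ be $O$ with $2k+1$ added to the $b$-class $\{2k-1,2k\}$. We evaluate $\boxplus(L_bp\to L_ap)$ at state $1$.

The map that sends $i<2k$ to $i+2$ and fixes the last two states is a homomorphism of $O'$ to itself, so its converse is a refinement. By (F2), a positive announcement that retains $2$ also retains $0$. So the formula is true in $O'_1$. In $O$, put
\[ \mu_{2k+1}=K_b\neg p,\qquad \mu_i=\begin{cases}p\wedge K_a(p\vee\mu_{i+1})&\text{for even }i,\\ \neg p\wedge K_b(\neg p\vee\mu_{i+1})&\text{for odd }i<2k.\end{cases} \]
Then $\mu_i$ defines $\{i,i+2,\dots\}$, and announcing $\neg p\vee\mu_2$ removes only $0$. So the formula is false in $O_1$.

Now let $\pi_0=\top$ and $\pi_{j+1}=(p\wedge L_b(\neg p\wedge\pi_j))\vee(\neg p\wedge L_a(p\wedge\pi_j))$. In the restriction of $O$ or $O'$ to any $X$, a state $i<2k$ satisfies $\pi_j$ iff $i-j,\dots,i$ all belong to $X$. So every subset of an interval $Z\subseteq X$ below $2k$ is the intersection of $Z$ with a definable set.

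It follows by induction on $\zeta$ in \APAL{} that, in all these restrictions, $\models$ and $\mset$ agree on $\zeta$ at $i$ whenever $i+d(\zeta)<2k$. For $[\chi']\chi$, the two truth sets of $\chi'$ coincide on the $d(\chi)$-neighbourhood of $i$, so Lemma~\ref{lem:local} applies. For $\Dia\chi$, that neighbourhood is an interval below $2k$, so by the same lemma an arbitrary set can be replaced by a definable one. Finally, if $1+d(\zeta)<2k$, then $O_1$ and $O'_1$ have the same $d(\zeta)$-neighbourhood and hence agree on $\zeta$. As $k$ is arbitrary, no formula of \APAL{} is equivalent to $\boxplus(L_bp\to L_ap)$ on finite models.
\end{proof}

\section{Conclusion}

We showed that the common part of \APAL{} and \PAPAL{} is epistemic logic precisely when there is one agent or there are infinitely many, on all models as well as on finite models. For infinitely many atoms, no irreducible formula of either logic can be translated into the other after an agent has been added.

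Two questions about a fixed finite set of agents remain open. We have no syntactic description of the common part. We also do not know whether a formula that omits an agent and has an equivalent in the other logic must be reducible over the full set of agents; Theorem~\ref{thm:spare} gives reducibility over the remaining agents.

\end{document}
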